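\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{itemsep=2pt,label=\textbf{\roman*)}}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathcal N}
\newcommand{\dto}{\dashrightarrow}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\ord}{ord}

\title{A Castelnuovo--Enriques theorem for multiple planes of every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

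\begin{document}
\maketitle

\begin{abstract}
We describe the primitive covers of the plane of given degree $d$ and bounded canonical volume, up to Cremona transformations and finitely many families. Such a cover either pulls back a pencil of lines to curves of genus at most $(d-1)^2$, or pulls back a Halphen pencil to curves of genus one. The singularities are arbitrary, and the result applies in particular to rational surfaces and to all surfaces with $p_g=q=0$.

For $d=3$, it follows that all but finitely many families of rational triple planes lie in four explicit series. We also show that smooth primitive multiple planes with $p_g=q=0$ form finitely many families in each degree, and that the degree of irrationality of surfaces with $p_g=q=0$ is unbounded.
\end{abstract}

\section*{Introduction}

A \emph{multiple plane} of degree $d\ge 2$ is a finite cover of $\PP^2$ of degree $d$ by a normal irreducible surface. We regard it as a dominant rational map $f\colon X\dto\PP^2$, where $X$ is any smooth model, and we write $B$ for its reduced branch curve. We say that
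\begin{enumerate}
\item $f$ is \emph{primitive} if no field lies strictly between $\CC(\PP^2)$ and $\CC(X)$;
\item two multiple planes are \emph{Cremona equivalent} if they differ by birational maps of the source and of the target.
\end{enumerate}
Covers of prime degree and simply branched covers are primitive. Since unirational surfaces are rational, every non-birational dominant map $\PP^2\dto\PP^2$ is a composition of primitive ones.

The problem of classifying rational multiple planes up to Cremona equivalence goes back to Castelnuovo and Enriques \cite{CE00}. For $d=2$ the answer consists of one infinite series, attached to a pencil of lines, and two further families; complete proofs are in \cite{BB00,Cal06}. Calabri \cite{Cal06} also treated cyclic triple planes, and Ciliberto \cite{Cil26} treated $2$-elementary Galois covers.

Much less is known without a Galois group. Following Du Val, Faenzi, Polizzi and Vall\`es \cite{FPV16} showed that \emph{smooth} general triple planes with $p_g=q=0$ have one of twelve numerical types, and described the first seven. Ciliberto and Miranda studied normal triple planes with branch curve of degree at most $10$ in \cite{CM25}. In \cite{CM26} they constructed infinitely many inequivalent families of rational multiple planes of each degree, all of which pull back a pencil of lines to rational curves. They point out there that the classification is open already for $d=3$.

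This paper determines where infinite series can come from, in every degree. Let $\vol(X)$ be $K^2$ of the minimal model if $X$ is of general type, and $0$ otherwise. Thus $\vol(X)\le 9$ when $p_g(X)=q(X)=0$. Put
\[
\gamma(3)=2,\qquad \gamma(d)=(d-1)^2\quad\text{for } d\ne3.
\]

\begin{main}
For all $d\ge2$ and $v\ge0$ there is a constant $C(d,v)$ with the following property. Every primitive multiple plane $f\colon X\dto\PP^2$ of degree $d$ with $\vol(X)\le v$ is Cremona equivalent to one satisfying at least one of these conditions:
\begin{enumerate}
\item $\deg B\le C(d,v)$;
\item there is a pencil of lines such that the components of the preimage of its general member have geometric genus at most $\gamma(d)$;
\item there is a Halphen pencil such that the components of the preimage of its general member have geometric genus one.
\end{enumerate}
\end{main}

By Riemann's existence theorem, the covers in \textbf{i)} form finitely many families. The value $\gamma(3)=2$ is optimal, and in general $\gamma(d)$ cannot be taken smaller than $\binom{d-1}{2}$. Case \textbf{iii)} is needed already for rational triple planes (\S\ref{ss:examples}).

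We draw three consequences from the theorem and its proof. First, rational triple planes with arbitrary singularities fall into four series and finitely many other families (Theorem \ref{thm:triple}). Second, the finiteness phenomenon of \cite[Proposition 2.11]{FPV16} holds in every degree, with an explicit bound (Corollary \ref{cor:smooth}). Third, the degree of irrationality of simply connected surfaces with $p_g=q=0$ is unbounded, and takes every square value (Theorem \ref{thm:dolgachev}).

We do not compute $C(d,v)$ or list the families in \textbf{i)}. In particular, we do not decide which of the types VIII to XII of \cite{FPV16} exist.

The proof has two ingredients. The first is an inequality on the Galois closure of $f$ (Proposition \ref{prop:key}). The Lefschetz formula bounds from below the self-intersection of the curve along which two sheets meet. The Hodge index theorem then shows that the corresponding two conjugates of a suitable nef class are close, and primitivity extends this to all conjugates. The use of the index theorem on a fibre product of covers is due, for generic covers, to Kulikov \cite{Kul99}; a simpler instance is Bronowski's bound on cusps \cite[Corollary 2.7]{FPV16}. Here the Lefschetz formula replaces the count of cusps, so no local analysis of singularities is needed. The second ingredient is a quantitative form of the extremal case of Noether's inequality (Proposition \ref{prop:noether}).

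Background is gathered in \S\ref{s:basic}, and the inequality is proved in \S\ref{s:primitive}. The Main Theorem is proved in \S\ref{s:class}. Triple planes and examples occupy \S\ref{s:triple}, and \S\ref{s:irr} deals with the degree of irrationality.

\section{Basic material}\label{s:basic}

\subsection{Notation and conventions}

The ground field is $\CC$. Surfaces and their birational \emph{models} are smooth and projective unless we say otherwise. We write $\beta(S)$ for the sum of the Betti numbers of $S$. We use freely the classification of surfaces and the canonical bundle formula \cite{BHPV04}, and the cone theorem \cite{KM98}.

A \emph{Halphen surface} is a rational surface with a relatively minimal genus one fibration. The fibre class is $-mK$ for some $m\ge1$, called the \emph{index}. There is no multiple fibre if $m=1$, and exactly one, of multiplicity $m$, otherwise. Such a surface is a blow-up of $\PP^2$, and the images of the fibres form a \emph{Halphen pencil} of curves of degree $3m$.

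The generic fibre of a genus one fibration is a torsor under its Jacobian, and the multiplicity of a fibre is the order of the local class of this torsor. The fibration and its Jacobian have the same $\chi(\OO)$. If the Jacobian surface is rational, finitely many local classes can be prescribed arbitrarily, the others being zero. See \cite[Chapter V]{CD89} for these facts.

\subsection{Classes on birational models}

Let $\NN(X)$ be the direct limit, under pull-back, of the groups of divisors modulo numerical equivalence on the models of $X$. This construction is due to Manin; see \cite[\S\S1--2]{BFJ08}. A \emph{class} is an element of $\NN(X)$, so it is integral. It is \emph{determined on} a model $S$ if it comes from $S$.

We use the Hodge index theorem in the following form. If $\Phi\neq0$ is nef and $\Phi^2=0$, then $x\cdot\Phi=0$ implies $x^2\le0$, with equality only if $x$ is proportional to $\Phi$.

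If $A$ is determined on $S$, the number $K\cdot A:=K_S\cdot A$ does not depend on $S$. Now let $A$ be nef and let $S$ be any model. The push-forward $A_S$ of $A$ to $S$ is nef, and $A=A_S-\sum m_iE_i$, where $m_i\ge0$ and the $E_i$ are total exceptional divisors over $S$. Hence
\begin{equation}\label{eq:trace}
K\cdot A=K_S\cdot A+\sum m_i\ \ge\ K_S\cdot A=K\cdot A_S .
\end{equation}

A dominant map $f\colon X\dto Y$ of degree $d$ induces adjoint maps $f^*$ and $f_*$ between $\NN(Y)$ and $\NN(X)$. They preserve nef classes and effective classes, and $f_*f^*=d$. To compute $f_*A$ for $A$ determined on $S$, choose a model $Y'$ whose normalization $X'$ in $\CC(X)$ dominates $S$. Then $f_*A$ is determined on $Y'$, and it is the norm of $A$ under the finite map $X'\to Y'$.

For a prime divisor $C\subset S$, let $e_C$ be the ramification index of its valuation over $\CC(Y)$. Put $R_S=\sum(e_C-1)C$, and $R\cdot A=R_S\cdot A$ for $A$ determined on $S$. The Hurwitz formula for $X'\to Y'$ gives
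\begin{equation}\label{eq:hurwitz}
K\cdot A=K\cdot f_*A+R\cdot A,\qquad\text{and } R\cdot A\ge0\text{ if $A$ is nef.}
\end{equation}

\begin{definition}
Let $v=\vol(X)$. A \emph{test class} on $X$ is a nef class $A\ne0$ such that $K\cdot A\le v\le A^2$.
\end{definition}

Test classes always exist. For Kodaira dimension $2$, take the canonical class of the minimal model. For Kodaira dimension $1$ or $-\infty$, take the fibre of an elliptic fibration or of a ruling. For Kodaira dimension $0$, take an ample class on the minimal model. If $A$ is a test class, then so is $A_S$ for every model $S$, by \eqref{eq:trace}. Moreover $(f_*A_S)^2\ge(f_*A)^2$, because both classes are nef and their difference is effective.

\subsection{Isotropic classes on the base}

A class $\varphi$ on $Y$ will be called \emph{admissible} in the following three cases:
\begin{enumerate}[label=\textbf{\alph*)}]
\item $Y$ is rational and $\varphi=F$ is a \emph{rational pencil}, that is, the fibre class of a $\PP^1$-fibration on some model;
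\item $Y$ is rational and $\varphi=\delta$ is a \emph{cubic class}, that is, $\delta=-K_{Y_0}$ for a model $Y_0$ with $-K_{Y_0}$ nef and $K_{Y_0}^2=0$;
\item $Y$ is an Enriques surface and $\varphi$ is a half-fibre of a genus one fibration.
\end{enumerate}
Thus $\varphi$ is nef, $\varphi^2=0$ and $K\cdot\varphi\le0$. Set $\epsilon=1$ in case \textbf{a)} and $\epsilon=0$ otherwise. Case \textbf{c)} is needed only in \S\ref{s:irr}.

A rational pencil is a pencil of lines on a suitable plane model. Given a rational pencil $F$ and a class $w$, we can contract curves in fibres down to a Hirzebruch surface $\mathbb F_e$ with minimal section $\sigma_0$. With $\sigma=\sigma_0+\frac e2F$ we have $\sigma^2=0$, $\sigma\cdot F=1$ and
\begin{equation}\label{eq:coord}
w=a\sigma+bF-\sum\mu_iE_i,\qquad w^2=2ab-\sum\mu_i^2,\qquad K\cdot w=\sum\mu_i-2a-2b .
\end{equation}

\begin{lemma}\label{lem:adm}
If $\varphi$ is admissible, $w$ is nef and $a=w\cdot\varphi>0$, then $-K\cdot w\le 2a+\epsilon\, w^2/a$.
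\end{lemma}

\begin{proof}
Cases \textbf{b)} and \textbf{c)} follow from \eqref{eq:trace}. In case \textbf{a)}, both $E_i$ and $F-E_i$ are effective, so $0\le\mu_i\le a$. By \eqref{eq:coord},
\[
-K\cdot w=2a+w^2/a-\sum\mu_i(1-\mu_i/a)\le 2a+w^2/a. \qedhere
\]
\end{proof}

\subsection{Adjunction}

\begin{lemma}\label{lem:model}
Let $v=\vol(X)$, and let $\Phi$ be a nef class on $X$ with $\Phi^2=0$ and $n=K\cdot\Phi>0$. Then $n\ge2$, and $\Phi$ is determined on a model $S$ such that $\omega=K_S+2\Phi$ is nef and
\[
-4n\le K_S^2\le v+9,\qquad \beta(S)\le 12n+6v+36-K_S^2 .
\]
\end{lemma}

\begin{proof}
The number $n$ is even by Riemann--Roch. Start from a model on which $\Phi$ is determined, and contract $(-1)$-curves orthogonal to $\Phi$ until none is left. The resulting surface $S$ is not $\PP^2$. So a $K_S$-negative extremal ray is spanned by a curve $\ell$ which is a $(-1)$-curve or a fibre of a ruling. We have $\Phi\cdot\ell\ge1$ in both cases: in the second, $\Phi\cdot\ell=0$ would make $\Phi$ proportional to $\ell$ and give $n<0$. Hence $\omega$ is nef, and $\omega^2\ge0$ gives $K_S^2\ge-4n$. The upper bound for $K_S^2$ follows from the classification of surfaces.

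We claim that $p_g\le n+v/2+2$. This is clear in Kodaira dimension at most $0$, and follows from Noether's inequality in Kodaira dimension $2$. Suppose that $X$ is properly elliptic, with fibre $G$ and base of genus $h$. Then $G\cdot\Phi\ge1$, since otherwise $n=0$. The canonical bundle formula and \eqref{eq:trace} give $n\ge 2h-2+\chi(\OO_X)$. As $q\le h+1$, we get $p_g\le\chi(\OO_X)+h\le n+2$.

Finally, $\beta(S)=c_2(S)+8q\le 12+12p_g-K_S^2$ by Noether's formula.
\end{proof}

\section{Primitive covers}\label{s:primitive}

In this section $f\colon X\dto Y$ is a primitive map of degree $d\ge2$, $v=\vol(X)$, and $\varphi$ is an admissible class on $Y$. We put $\Phi=f^*\varphi$ and assume $n=K\cdot\Phi>0$. Let $S$ and $\omega$ be given by Lemma \ref{lem:model}.

\subsection{The diagonals of the Galois closure}

Let $W$ be a model of the Galois closure of $\CC(X)/\CC(Y)$. The $d$ embeddings of $\CC(X)$ in $\CC(W)$ over $\CC(Y)$ give maps $p_1,\dots,p_d\colon W\dto S$, all of the same degree $m$. After blowing up $W$, these maps and $W\dto Y$ are morphisms. We may also assume that, for $j\ne1$, the scheme-theoretic preimage of the diagonal $\Delta\subset S\times S$ under $(p_1,p_j)$ is a divisor $D_j$, possibly zero.

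Write $\langle x,y\rangle=\frac1m\, x\cdot y$ for classes on $W$, so that each $p_j^*$ is an isometry. The class $p_j^*\Phi$ is independent of $j$, and we denote it again by $\Phi$. Since $p_1$ and $p_j$ agree on $D_j$, we can put
\[
R_j=\tfrac1m\,p_{1*}D_j=\tfrac1m\,p_{j*}D_j .
\]

\begin{lemma}\label{lem:sum}
We have $\sum_{j\ne1}R_j=R_S$.
\end{lemma}

\begin{proof}
Choose $X'\to Y'$ finite, with $X'$ dominating $S$, as before. Near a general point of a prime divisor $C\subset S$, the surfaces $X'$ and $S$ coincide, and the map to $Y'$ is $(s,t)\mapsto(s,t^{e_C})$ in analytic coordinates.

Work near a general point of a curve $\Gamma\subset W$ with $p_1(\Gamma)=C$. For general $z\in W$, the points $p_j(z)$ are the $d$ points of a fibre of $X'\to Y'$. So the maps $p_j\neq p_1$ that agree with $p_1$ on $\Gamma$ are the compositions of $p_1$ with $t\mapsto\zeta t$, where $\zeta^{e_C}=1$ and $\zeta\ne1$. For each of them, $D_j$ has local equation $p_1^*t=0$. Thus $\sum D_j=(e_C-1)p_1^*C$ over the general point of $C$. Now push forward.
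\end{proof}

\begin{lemma}\label{lem:lefschetz}
For $j\neq 1$ we have $-\langle D_j,D_j\rangle\le Q$, where $Q=\beta(S)+R\cdot\omega$.
\end{lemma}

\begin{proof}
Consider the operator $T=\frac1m p_{1*}p_j^*$ on $H^*(S,\CC)$ and its Lefschetz number $\lambda=\sum(-1)^i\operatorname{tr}(T|H^i)$. The K\"unneth decomposition of $\Delta$ shows that $(p_1,p_j)^*[\Delta]$ has degree $m\lambda$. By \cite[Proposition 6.1(a)]{Ful98}, this is also the degree of $c(T_S)\cap s(D_j,W)$. The Segre class of the divisor $D_j$ is $D_j-D_j^2$, so
\[
\lambda=-\langle D_j,D_j\rangle-K_S\cdot R_j .
\]
Since $\Phi$ and $\omega$ are nef, Lemma \ref{lem:sum} gives $K_S\cdot R_j\le\omega\cdot R_j\le R\cdot\omega$. It remains to prove $\lambda\le\beta(S)$. We show that all eigenvalues of $T$ have modulus at most $1$.

The operator $T$ preserves Hodge types and is the identity on $H^0$ and $H^4$. Pull back a K\"ahler metric from $Y$ to dense open subsets of $S$ and $W$ on which all our maps are finite and \'etale. Holomorphic forms on $S$ have finite $L^2$ norm, as one sees on $W$. On these forms $T$ is an average of pull-backs by local isometries, so it does not increase the norm. This settles $H^1$, $H^{2,0}$ and $H^{0,2}$. On $H^3$, the operator $T$ is the transpose of $T'=\frac1m p_{j*}p_1^*$ on $H^1$, to which the same argument applies.

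On $H^{1,1}(S,\mathbb R)$, both $T$ and its adjoint $T'$ fix $\Phi$. So $T$ preserves $\mathbb R\Phi\subset\Phi^\perp$ and is the identity on $\mathbb R\Phi$ and on $H^{1,1}/\Phi^\perp$. For $x,y\in\Phi^\perp$, the index theorem on $W$ and the Cauchy--Schwarz inequality give
\[
|Tx\cdot y|=|\langle p_j^*x,p_1^*y\rangle|\le\sqrt{-x^2}\,\sqrt{-y^2}.
\]
Hence $T$ has norm at most $1$ on the negative definite space $\Phi^\perp/\mathbb R\Phi$.
\end{proof}

\subsection{The main inequality}

\begin{lemma}\label{lem:hodge}
If $A$ is nef and determined on $S$, and $a=A\cdot\Phi$, then
\begin{equation}\label{eq:hodge}
(f_*A)^2\le d^5\Big(\frac an\,R\cdot A+\frac{a^2}{n^2}\,Q\Big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:hurwitz}, $R\cdot\Phi=n-d\,K\cdot\varphi\ge n$. By Lemma \ref{lem:sum} we may therefore assume that $u=R_2\cdot\Phi\ge n/d$. Put $A_j=p_j^*A$, and note that
\[
\langle D_2,A_1\rangle=\langle D_2,A_2\rangle=R_2\cdot A\le R\cdot A .
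\]
The vector $A_1+A_2-\frac{2a}uD_2$ is orthogonal to $\Phi$, so its square is not positive. Lemma \ref{lem:lefschetz} now gives
\begin{equation}\label{eq:two}
A^2+\langle A_1,A_2\rangle\le\frac{4a}{u}\,R\cdot A+\frac{2a^2}{u^2}\,Q .
\end{equation}

Consider the graph on $\{1,\dots,d\}$ whose edges are the Galois conjugates of $\{1,2\}$. Its connected components form a system of blocks, so it is connected by primitivity. The differences $A_i-A_j$ lie in $\Phi^\perp$, where $\|x\|=\sqrt{-\langle x,x\rangle}$ is a seminorm. The Galois group acts on $\NN(W)$ by isometries, so $\|A_i-A_j\|$ is the same for all edges. If $j$ has distance $k\ge1$ from $1$, the triangle inequality yields
\[
\langle A_1,A_j\rangle=A^2+\tfrac12\|A_1-A_j\|^2\le A^2+k^2\big(\langle A_1,A_2\rangle-A^2\big)\le k^2\langle A_1,A_2\rangle .
\]
The pull-back of $f_*A$ to $W$ is $\sum A_j$. Since $\sum_{k<d}k^2\le d^3/3$, we obtain
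\begin{equation}\label{eq:conj}
(f_*A)^2=\sum_{j=1}^d\langle A_1,A_j\rangle\le\frac{d^3}{3}\big(A^2+\langle A_1,A_2\rangle\big).
\end{equation}
Combine this with \eqref{eq:two} and $u\ge n/d$.
\end{proof}

The equality in \eqref{eq:conj} holds for every class $A$ on $X$, independently of $\Phi$. It shows that $(f_*A)^2\ge A^2$ whenever $A$ is nef.

\begin{proposition}\label{prop:key}
Let $A$ be a test class on $X$ and $\alpha=f_*A$. Assume that $n=K\cdot f^*\varphi>0$, and that $n\ge4d^5$ if $\varphi$ is a rational pencil. Then $\alpha\cdot\varphi>0$ and
\[
n\,\alpha^2\le M\,(\alpha\cdot\varphi)^2,\qquad\text{where } M=80\,d^5(v+1).
\]
\end{proposition}

\begin{proof}
We first bound $Q$. Put $w=f_*\omega$, so that $w\cdot\varphi=\omega\cdot\Phi=n$. By \eqref{eq:hodge}, $w^2\le d^5(2R\cdot\omega+\beta(S))$. By hypothesis $\epsilon d^5/n\le\frac14$, so \eqref{eq:hurwitz} and Lemma \ref{lem:adm} give
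\[
R\cdot\omega=K_S^2+2n-K\cdot w\le K_S^2+4n+\tfrac14\big(2R\cdot\omega+\beta(S)\big).
\]
Using Lemma \ref{lem:model} and $n\ge2$, we deduce
\[
Q\le 2K_S^2+8n+\tfrac32\beta(S)\le 26n+10v+59\le(56+5v)\,n .
\]

Let $a=\alpha\cdot\varphi=A\cdot\Phi$. If $a=0$, then $A$ is a positive multiple of $\Phi$, and $K\cdot A\le A^2=0$ contradicts $n>0$. So $a\ge1$.

Replacing $A$ by $A_S$ does not change $a$ and does not decrease $\alpha^2$. We may thus assume that $A$ is determined on $S$. By \eqref{eq:hurwitz} and Lemma \ref{lem:adm}, $R\cdot A\le v+2a+\epsilon\alpha^2/a$. Substituting in \eqref{eq:hodge} gives
\[
\alpha^2\le\tfrac14\alpha^2+(58+6v)\,d^5a^2/n,
\]
and the result follows.
\end{proof}

\subsection{Smooth multiple planes}

\begin{corollary}\label{cor:smooth}
Let $f\colon X\to\PP^2$ be a finite primitive morphism of degree $d$, with $X$ smooth. Then
\[
\deg B\le 80\,d^5(\vol(X)+1)+2d .
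\]
Hence, for each $d$, such covers form finitely many families if $p_g(X)=q(X)=0$, or if $X$ is not of general type.
\end{corollary}

\begin{proof}
Choose a test class $A$ determined on $X$. As $f$ is finite, $\alpha=f_*A$ is a positive multiple of the class of a line. For the pencil $F$ of lines through a general point we get $\alpha^2=(\alpha\cdot F)^2$. So $K\cdot f^*F\le M$ by Proposition \ref{prop:key}, while $\deg B\le K\cdot f^*F+2d$ by the Hurwitz formula.
\end{proof}

\begin{remark}
Primitivity is necessary. Take the double cover of $\PP^1\times\PP^1$ branched along a general curve of bidegree $(2,2k)$, and compose it with the double cover $\PP^1\times\PP^1\to\PP^2$. This gives smooth rational quadruple planes with $\deg B\to\infty$.
\end{remark}

\section{The classification up to finitely many families}\label{s:class}

\subsection{The extremal case of Noether's inequality}

\begin{proposition}\label{prop:noether}
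Let $v\geq 0$, and let $\alpha$ be a nef class on a rational surface with $K\cdot\alpha\le v\le\alpha^2$. Choose a rational pencil $F$ for which $a=\alpha\cdot F$ is minimal. If $a>0$ and $(v+1)\alpha^2\le10^{-4}a^2$, then there is a cubic class $\delta$ such that
\[
\alpha\cdot\delta\le 41(v+1)\,\alpha^2/a .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: a normal form.} A singular fibre of a $\PP^1$-fibration contains either two $(-1)$-curves or one of multiplicity at least $2$. Hence it contains a $(-1)$-curve of $\alpha$-degree at most $a/2$. Contracting such curves successively, we write $\alpha$ as in \eqref{eq:coord} with $0\le\mu_i\le a/2$. If the $j$-th centre is infinitely near to the $i$-th, then $E_i-E_j$ is effective and $\mu_j\le\mu_i$. So we can order the blow-ups in such a way that $\mu_1\ge\mu_2\ge\cdots$, adding centres with $\mu_i=0$ if needed.

Put $F'=\sigma$ if $e$ is even, and $F'=\sigma+\frac12F-E_1$ if $e$ is odd. This is an integral class with $F'^2=0$, $K\cdot F'=-2$ and $F'\cdot F=1$. By Riemann--Roch, $|F'|$ contains a pencil. A moving component of this pencil is a fibre or a section of $F$. So $F'$ is the sum of a rational pencil and an effective class, and $\alpha\cdot F'\ge a$ by minimality. For both parities of $e$ this gives
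\[
s:=b-a/2-\mu_1\ge0 .
\]

\emph{Step 2: there are eight large multiplicities.} From \eqref{eq:coord} we get the identity
\begin{equation}\label{eq:noether}
\alpha^2+\mu_1\,K\cdot\alpha=(a-2\mu_1)(a+\mu_1)+2s(a-\mu_1)+\sum\mu_i(\mu_1-\mu_i),
\end{equation}
in which every term on the right is non-negative. Put $\eta=\alpha^2/a+v/2$. Since $v^2\le v\alpha^2\le10^{-4}a^2$, we have $\eta\le a/100$. The left side of \eqref{eq:noether} is at most $a\eta$. Therefore
\[
a-2\mu_1\le\eta,\qquad s\le\eta,\qquad |b-a|\le\eta,\qquad \sum\mu_i(\mu_1-\mu_i)\le a\eta .
\]
In particular $0.495\,a\le\mu_1\le0.5\,a$, and
\begin{equation}\label{eq:close}
\sum\min(\mu_i,\mu_1-\mu_i)\le\frac2{\mu_1}\sum\mu_i(\mu_1-\mu_i)\le5\eta .
\end{equation}
We also have $-3\eta\le-\alpha^2/\mu_1\le K\cdot\alpha\le v\le2\eta$. So $\sum\mu_i=2a+2b+K\cdot\alpha$ differs from $4a$ by at most $5\eta$. If $k$ is the number of indices with $\mu_i>\mu_1/2$, then \eqref{eq:close} gives $|k\mu_1-4a|\le10\eta\le a/10$. This forces $k=8$.

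\emph{Step 3: the cubic class.} Let $Y_0$ be the blow-up of $\mathbb F_e$ at the first eight centres, and let $\delta=-K_{Y_0}=2\sigma+2F-E_1-\dots-E_8$. Then $\delta^2=0$ and
\[
\alpha=\tfrac a2\,\delta+\theta,\qquad\theta=(b-a)F+\sum c_iE_i,\qquad\sum|c_i|\le9\eta .
\]
By Riemann--Roch there is a divisor $D\in|-K_{Y_0}|$. Let $C$ be one of its components, so that $0\le C\cdot F\le2$. If $C$ is horizontal, then $0\le C\cdot E_i\le C\cdot F$. If $C$ is vertical, then $|C\cdot E_i|\le1$. In either case $|\theta\cdot C|\le20\eta<a/2$. Since $\alpha\cdot C\ge0$, the integer $\delta\cdot C$ is non-negative. So $\delta$ is nef.

Finally, $\alpha^2=a\,(\alpha\cdot\delta)-\sum c_i^2$, whence
\[
a\,(\alpha\cdot\delta)\le\alpha^2+81\eta^2\le\alpha^2+81\Big(\frac{2\alpha^2}{a^2}+\frac v2\Big)\alpha^2\le41(v+1)\,\alpha^2. \qedhere
\]
\end{proof}

\subsection{Curves orthogonal to a cubic class}

\begin{lemma}\label{lem:halphen}
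Let $\delta=-K_{Y_0}$ be a cubic class, and let $B_0\subset Y_0$ be a reduced curve with $B_0\cdot\delta=0$. Then one of the following holds:
\begin{enumerate}
\item $Y_0$ is a Halphen surface, and $B_0$ is vertical and contains the support of a non-multiple fibre;
\item the image of $B_0$ under some birational morphism $Y_0\to\PP^2$ has degree at most $47$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $D\in|-K_{Y_0}|$, and let $B'$ be the union of the components of $B_0$ not contained in $D$. Then $B'\cap D=\emptyset$, and the intersection matrix of $B'$ is negative semidefinite.

Suppose that it is not definite. Then $B'$ supports an effective divisor $V\ne0$ with $V^2=0$. By the index theorem, a multiple of $V$ is linearly equivalent to a multiple of $D$. These disjoint divisors define a fibration whose fibre class is proportional to $K_{Y_0}$, so $Y_0$ is a Halphen surface. The support of $V$ is a union of fibres, and the multiple fibre, if there is one, is supported on $D$. This is case \textbf{i)}.

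Otherwise $B'$ consists of $(-2)$-curves. There are at most eight of them, because $\delta^\perp/\delta$ has rank $8$. Contract them to rational double points. The canonical class of the resulting surface is not nef, and its negative is not ample. So there is an extremal contraction which is either birational or a fibration over a curve. In the first case let $E\subset Y_0$ be the $(-1)$-curve over the contracted curve. In the second, let $E$ be any $(-1)$-curve in a fibre of the induced $\PP^1$-fibration of $Y_0$. In both cases $E\cup B'$ is negative semidefinite.

Put $k=E\cdot B'$, and let $Z$ be the sum of the components of $B'$ meeting $E$. Then $0\ge(kE+Z)^2\ge k^2-2k$, so $k\le2$. The class $H=\delta+E$ is nef and $H^2=1$. So contracting $E$ gives a weak del Pezzo surface of degree $1$, which is a blow-up of $\PP^2$. The class $L$ of a line satisfies $L\cdot H=L\cdot D=3$.

For a component $C$ of $B'$, put $h=H\cdot C=E\cdot C$. The Cauchy--Schwarz inequality for $L-3H$ and $C-hH$ in $H^\perp$ gives
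\[
L\cdot C\le3h+\sqrt{8(h^2+2)}\le6h+4 .
\]
Therefore $L\cdot B_0\le L\cdot D+L\cdot B'\le3+12+32=47$.
\end{proof}

\subsection{A pencil of bounded genus}

\begin{theorem}\label{thm:pencil}
Let $f\colon X\dto\PP^2$ be primitive of degree $d$, and let $v=\vol(X)$. Then one of the following holds:
\begin{enumerate}
\item there is a rational pencil $F$ with $K\cdot f^*F\le N:=10^7d^{10}(v+1)^4$;
\item some model $Y_0$ of $\PP^2$ is a Halphen surface on which the branch curve of $f$ is vertical and contains the support of a non-multiple fibre.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume that \textbf{i)} fails. Let $A$ be a test class and $\alpha=f_*A$. Then
\[
K\cdot\alpha\le K\cdot A\le v\le A^2\le\alpha^2 .
\]
Choose a rational pencil $F$ minimizing $a=\alpha\cdot F$. Proposition \ref{prop:key} gives $a>0$ and $\alpha^2/a^2\le M/N$. So Proposition \ref{prop:noether} applies, and produces a cubic class $\delta=-K_{Y_0}$.

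Suppose that $K\cdot f^*\delta>0$, so that this number is at least $2$. Apply Proposition \ref{prop:key} again, now to $\delta$. We get $\alpha\cdot\delta>0$, hence $\alpha^2>0$, and
\[
2\le M\,\frac{(\alpha\cdot\delta)^2}{\alpha^2}\le 41^2(v+1)^2M\,\frac{\alpha^2}{a^2}\le\frac{41^2(v+1)^2M^2}{N}=\frac{41^2\cdot80^2}{10^7}<2 .
\]
This is absurd, so $K\cdot f^*\delta\le0$.

Since $K\cdot\delta=0$, formula \eqref{eq:hurwitz} shows that the branch curve $B_0\subset Y_0$ is orthogonal to $\delta$. Now apply Lemma \ref{lem:halphen}. In its second case a general pencil of lines would satisfy $K\cdot f^*F\le47d\le N$. So its first case holds.
\end{proof}

\subsection{Proof of the Main Theorem}

The volume is an integer, so we may assume $\vol(X)=v$. In case \textbf{ii)} of Theorem \ref{thm:pencil}, the cover is \'etale over a general fibre of $Y_0$, and we obtain condition \textbf{iii)}. So let $F$ be a rational pencil with $n=K\cdot f^*F\le N$. Write $\CC(\PP^2)=\KK(u)$, where $\KK=\CC(t)$ is the function field of the base of $F$.

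If the algebraic closure $\KK'$ of $\KK$ in $\CC(X)$ is larger than $\KK$, then $\CC(X)=\KK'(u)$ by primitivity, and condition \textbf{ii)} holds with genus $0$. Otherwise $\CC(X)$ is the function field of a smooth, geometrically connected curve $C$ over $\KK$, of genus $g$ with $2g-2=n$. The map $f$ is then given by a base point free pencil $V\subset H^0(C,\mathcal L)$ of degree $d$. We assume $g>\gamma(d)$, so $g\ge2$, and we prove condition \textbf{i)}. Below, ``bounded'' means in terms of $d$ and $v$.

\medskip
\emph{Step 1: the fibrations are bounded.} The surface $S$ of Lemma \ref{lem:model} is the relatively minimal model of $C$ over $\PP^1$, and $\Phi=f^*F$ is its fibre class. The numbers $n$, $K_S^2$ and $\beta(S)$ are bounded, hence so is $\chi(\OO_S)$.

The divisor $\omega+\Phi$ is nef and big, and it is trivial exactly on the vertical $(-2)$-curves. Contracting these gives a normal surface with an ample Cartier divisor whose Hilbert polynomial belongs to a finite set. Normal polarized surfaces with given Hilbert polynomial form a bounded family \cite[Theorem 2.1.2]{Kol85}, and our fibres have bounded degree.

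Hence, for each of the finitely many values of $g$, there are a scheme $\mathcal T$ of finite type, an open set $U\subset \mathcal T\times\PP^1$ and a smooth family of curves $\mathcal C\to U$ with the following property: each of our fibrations is birational to $\mathcal C_\tau\to U_\tau$ for some $\tau\in \mathcal T$. Let $\mathcal G\to U$ be the relative scheme of base point free pencils of degree $d$, which is of finite type. The pencil $V$ is a rational section of $\mathcal G_\tau\to U_\tau$. We show that these sections form a bounded family.

\medskip
\emph{Step 2: isolated pencils.} Suppose that $g>(d-1)^2$. The tangent space at $V$ to the scheme of pencils on $C$ is $H^0(\mathcal L^2)/S^2V$. If it is not zero, there is a function $z\notin\KK(u)$ on $C$ whose polar divisor is at most twice that of $u$. By primitivity, $z$ generates $\KK(C)$ over $\KK(u)$. Its discriminant is then a non-zero section of $\OO_{\PP^1}(2d(d-1))$ vanishing on the branch divisor of $u$. So $2g-2+2d\le2d(d-1)$, that is $g\le(d-1)^2$, a contradiction. Therefore $V$ is an isolated point of the scheme of pencils.

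The same conclusion holds for $(d,g)=(3,4)$, since a curve of genus $4$ has at most two base point free pencils of degree $3$.

In these cases the section lies generically in the open set $\mathcal G^\circ$ on which $\mathcal G\to U$ is quasi-finite. So it is dense in an irreducible component of $\mathcal G^\circ_\tau$. The components of the fibres of $\mathcal G^\circ\to \mathcal T$ form a bounded family.

\medskip
\emph{Step 3: the case $d=g=3$.} Here $V$ is the complete series $|K_C-P|$ for a point $P\in C(\KK)$, which we view as a section of $S\to\PP^1$. We use the logarithmic Miyaoka--Yau inequality \cite{Miy84}: if $D$ has simple normal crossings and $K_S+D$ is nef and big, then $(K_S+D)^2$ is at most three times the Euler number of $S\setminus D$.

Take for $D$ the union of $P$ and two general fibres. By adjunction $P^2=-\omega\cdot P$. So $K_S+D=\omega+P$ is nef, with square $\omega^2+\omega\cdot P$. Thus either $\omega\cdot P=0$, or
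\begin{equation}\label{eq:height}
\omega\cdot P\le3\big(c_2(S)+2n\big).
\end{equation}
The curves $P$ therefore have bounded degree, and the sections again form a bounded family.

\medskip
\emph{Step 4: conclusion.} Our covers are now birational to members of finitely many algebraic families of dominant rational maps, whose targets are conic bundles over open subsets of $\PP^1$. Over an irreducible parameter space, the generic target becomes birational to $\PP^2$ after a finite field extension. Spreading out such a birational map bounds the degree of the branch curve over a dense open set of parameters. Noetherian induction gives the constant $C(d,v)$. \qed

\section{Rational triple planes}\label{s:triple}

\subsection{The four series}

\begin{theorem}\label{thm:triple}
Up to Cremona equivalence, and apart from finitely many families, every rational triple plane is of one of the following types, where $\KK=\CC(t)$.
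\begin{itemize}
\item[$(\mathbf R_0)$] The map is $(t,x)\mapsto(t,r(x))$, with $r\in\KK(x)$ of degree $3$.
\item[$(\mathbf R_1)$] The surface $X$ is a model of a smooth plane cubic over $\KK$, and $f$ is the projection from a $\KK$-point outside the cubic.
\item[$(\mathbf R_2)$] The surface $X$ is a model of a curve of genus $2$ over $\KK$, and $f$ is given by a complete base point free series of degree $3$.
\item[$(\mathbf H)$] The source and the target are Halphen surfaces over the same line, and $f$ is an \'etale map of degree $3$ between their generic fibres.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that case \textbf{i)} of Theorem \ref{thm:pencil} holds. By the proof of the Main Theorem, apart from finitely many families, either $\CC(X)=\KK'(u)$ or $C$ has genus $g\le2$. In the first case $\KK'$ is rational, and we get type $(\mathbf R_0)$ after exchanging the variables. In the second, Tsen's theorem and Riemann--Roch give type $(\mathbf R_g)$.

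Suppose that case \textbf{ii)} holds, and let $m$ be the index of $Y_0$. If the preimage of a general fibre is connected, we get type $(\mathbf H)$. Otherwise $X$ is obtained from $Y_0$ by a base change $\PP^1\to\PP^1$ of degree $3$. The branch curve then lies in at most four fibres, so $\deg B\le12m$. It is enough to exclude $m>3$.

If $m>3$, then $X$ has a multiple fibre at every point over the multiple fibre of $Y_0$. Since $X$ is rational, the base change is totally ramified there. The other ramification indices $r$ therefore satisfy $\sum(r-1)=2$.

Let $y^2=x^3+a_4x+a_6$ be a minimal Weierstrass equation of the Jacobian of $Y_0$. At each point of the base put $\mu=\min(\frac14\ord a_4,\frac16\ord a_6)<1$. At the multiple fibre we have $\mu=0$. Making the pulled back equation minimal gives
\[
1=\chi(\OO_X)=3-\sum\lfloor r\mu\rfloor .
\]
Since $\lfloor r\mu\rfloor\le r-1$, we must have $\mu\ge1-1/r$ at each of the other branch points. For $r=2$ the fibre has Kodaira type $\mathrm I_k^*$, $\mathrm{IV}^*$, $\mathrm{III}^*$ or $\mathrm{II}^*$, and for $r=3$ it has one of the last three types. In every case it has a component of multiplicity $r$, along which $f$ is unramified. So the branch curve contains the support of no non-multiple fibre, contrary to Theorem \ref{thm:pencil}.
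\end{proof}

\subsection{Examples}\label{ss:examples}

Infinitely many families of type $(\mathbf R_0)$ are constructed in \cite{CM26}. We now show that none of the other three types can be omitted. Note that a bound on $\deg B$ gives infinitely many rational pencils $\varphi$ with $K\cdot f^*\varphi$ bounded, and that condition \textbf{iii)} of the Main Theorem gives a cubic class $\varphi$ with $K\cdot f^*\varphi=0$.

\begin{example}
Let $d\ge3$, and let $S\subset\PP^1\times\PP^2$ be a general pencil of plane curves of degree $d$, with fibre class $\Phi$. Project the fibre over $t$ from $P(t)$, where $P\colon\PP^1\to\PP^2$ is a general map of degree $k$. The graph of $P$ meets $S$ transversally in $dk+1$ points. Blowing them up gives a finite morphism $f\colon X\to Y$ onto a Hirzebruch surface with fibre $F$. Its monodromy group is the symmetric group, and each exceptional curve satisfies $f_*E_i=F$.

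Since $K_S+\Phi$ is nef, \eqref{eq:trace} gives
\[
K\cdot f^*\varphi\ge\Big(K_S+\sum E_i\Big)\cdot f^*\varphi\ge(dk+1-d)\,F\cdot\varphi
\]
for every nef class $\varphi$. This tends to infinity with $k$, uniformly for admissible $\varphi\ne F$. So $\gamma(d)$ cannot be replaced by a number smaller than $\binom{d-1}2$, and type $(\mathbf R_1)$ is needed.
\end{example}

\begin{example}
Resolve a general pencil of plane quartics with an assigned node. We get a rational surface $S$ of Picard number $14$, with a genus $2$ fibration that has sections and only integral fibres. There are infinitely many classes $\mathcal L$ modulo $\Phi$ with $\mathcal L\cdot\Phi=3$. On the generic fibre $C$, such a class has a base point only if it equals $K_C+P$ for a section $P$. The proof of \eqref{eq:height} shows that this excludes only finitely many classes. The others define triple planes $f$ of type $(\mathbf R_2)$.

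Put $w=f_*\omega$, so that $w\cdot F=2$, and put $x=3\omega-f^*w$. Then $x\cdot\Phi=0$, and $x_S\equiv3\omega-2\mathcal L$ modulo $\Phi$. Hence
\[
9\omega^2-3w^2=x^2\le x_S^2=(3\omega-2\mathcal L)^2 .
\]
The lattice $\Phi^\perp/\Phi$ on $S$ is negative definite, so $w^2\to\infty$ as $\mathcal L$ varies. For admissible $\varphi\neq F$, the index theorem applied to $(F\cdot\varphi)w-2\varphi$ gives $4\,w\cdot\varphi\ge w^2\,(F\cdot\varphi)$. Therefore
\[
K\cdot f^*\varphi\ge(\omega-2\Phi)\cdot f^*\varphi\ge(w^2/4-6)\,F\cdot\varphi\longrightarrow\infty .
\]
So $\gamma(3)=2$ is optimal.
\end{example}

\begin{example}
Let $J$ be the curve $y^2=x^3+s(t)$ over $\KK$, with $s$ squarefree of degree $6$. For $m\ge2$ prime to $3$, let $X$ be a Halphen surface of index $m$ with Jacobian $J$. Divide its generic fibre by the subgroup $\{O,(0,\pm\sqrt s)\}$. This gives a map $f\colon X\dto Y_0$ of type $(\mathbf H)$, where $Y_0$ has index $m$.

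Near a root of $s$ both torsors are trivial, and the preimage of the zero section is ramified over the base. By purity, the cuspidal fibre $\Gamma\in|m\delta|$ over that root lies in the branch curve, where $\delta=-K_{Y_0}$.

Let $F=F_{Y_0}-\sum m_iE_i$ be any rational pencil. By \eqref{eq:trace}, $\sum m_i=\delta\cdot F-2$. All multiplicities of $\Gamma$ are at most $2$, so \eqref{eq:hurwitz} gives
\[
K\cdot f^*F\ge-6+m\,\delta\cdot F-2\sum m_i\ge2m-6 .
\]
For large $m$, these rational triple planes satisfy neither condition \textbf{i)} nor condition \textbf{ii)} of the Main Theorem, on any plane model.
\end{example}

\section{The degree of irrationality of surfaces with $p_g=q=0$}\label{s:irr}

The \emph{degree of irrationality} $\irr(X)$ is the least degree of a dominant map $X\dto\PP^2$. The usual lower bounds rely on holomorphic forms or on irrational pencils, and neither is available when $p_g=q=0$. See \cite{ChM25} for a survey, and \cite{LZ26} for recent work on elliptic surfaces.

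A \emph{Dolgachev surface} of type $(m_1,m_2)$ is a relatively minimal genus one fibration over $\PP^1$ with $\chi(\OO)=1$ and exactly two multiple fibres, of coprime multiplicities $2\le m_1<m_2$. It is simply connected, with $p_g=q=0$ and Kodaira dimension $1$ \cite{Dol81}. Every type occurs with any given rational Jacobian.

\begin{theorem}\label{thm:dolgachev}
Let $X$ be a Dolgachev surface of type $(m_1,m_2)$. Then:
\begin{enumerate}
\item $\irr(X)\ge\min\{m_1,\ \frac16(m_1m_2)^{1/11}\}$;
\item if the Jacobian of $X$ has twelve nodal fibres and $m_2>6^{11}m_1^{21}$, then $\irr(X)=m_1^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\KK'$ be the function field of the base of $X$, and $J$ the Jacobian of its generic fibre. Suppose that there is a map $X\dto\PP^2$ of degree $d$ with $(6d)^{11}<m_1m_2$. We shall find an isogeny from $J$, defined over $\KK'$ and of degree at most $d$, that kills the local class of order $m_1$.

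\medskip
\emph{Step 1: a pencil of small genus.} Factor the map into primitive ones. All intermediate surfaces have $p_g=q=0$ and Kodaira dimension at most $1$. So we find maps $h\colon X\dto Z$ and $f\colon Z\dto Y$ in the factorization such that $f$ is primitive, $Z$ is minimal and properly elliptic, and $Y$ is rational or Enriques. Let $A$ be the fibre class of $Z$; it is a test class.

We claim that some model of $Y$ has a fibration of genus $0$ or $1$ whose fibre class $\varphi$ satisfies $K\cdot f^*\varphi\le10^7d^{10}$. For $Y$ rational this is Theorem \ref{thm:pencil}. For $Y$ Enriques, $\alpha=f_*A$ satisfies $K\cdot\alpha\le0$, so it is determined on the minimal model by \eqref{eq:trace}. For every nef class $\alpha$ on an Enriques surface there is a half-fibre $\varphi_0$ with $(\alpha\cdot\varphi_0)^2\le\alpha^2$; see \cite[Corollary 2.7.1 and Chapter III]{CD89}. Proposition \ref{prop:key} then gives $K\cdot f^*\varphi_0\le80d^5$, and we take $\varphi=2\varphi_0$.

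\medskip
\emph{Step 2: the fibration of $X$ descends to $Y$.} The canonical bundle formula gives $K_Z\equiv\lambda A$ with $\lambda\ge1/6$. So $A\cdot f^*\varphi\le6\cdot10^7d^{10}$ by \eqref{eq:trace}.

Let $G$ be the fibre class of $X$. Since $K_Z\cdot h_*G\le K\cdot G=0$, the map $h$ sends fibres to fibres, and $h_*G=lA$ with $l\le d$. Thus
\[
0\le G\cdot h^*f^*\varphi\le6\cdot10^7d^{11}<m_1m_2 .
\]
This number is divisible by $m_1$ and by $m_2$, so it vanishes. Hence $f\circ h$ sends the fibres of $X$ to the fibres of $\varphi$.

Let $\KK\subset\KK'$ be the function field of the base of $\varphi$, and $k=[\KK':\KK]$. On generic fibres we get a map $X_{\KK'}\to Y_\KK\otimes\KK'$ of some degree $e$, with $ke\le d$. If $\varphi$ is a rational pencil, or if $Y$ is Enriques, then $Y_\KK$ has a divisor of degree $2$. Its pull-back would give $m_1m_2\mid2e$, which is impossible. So we may take $Y$ to be a Halphen surface, of some index $m$.

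\medskip
\emph{Step 3: local classes.} The map of generic fibres induces an isogeny $\psi$ from $J$, of degree $e$, which sends the torsor $X_{\KK'}$ to $Y_\KK\otimes\KK'$. Let $x_1,x_2$ be the points under the multiple fibres of $X$, and let $m_i'$ be the order of the local class of $Y_\KK\otimes\KK'$ at $x_i$. Using $\psi$ and its dual we get
\[
m_i'\mid m_i\mid e\,m_i' .
\]
Since $m_2>d$, we have $m_2'>1$.

Suppose that $m_1'>1$ as well. Then $x_1$ and $x_2$ both lie over the unique multiple fibre of $Y$, with ramification indices $r_i\le k$. Restriction and corestriction give $m_i'\mid m\mid r_im_i'$. As $m_1'$ and $m_2'$ are coprime, it follows that $m_2'\mid r_1$. Then $m_2\le er_1\le d$, a contradiction. So $m_1'=1$, and $\psi$ is the required isogeny. In particular $m_1\le e\le d$, which proves \textbf{i)}.

\medskip
\emph{Step 4: proof of} \textbf{ii)}. The map $x\mapsto\OO(m_1x)$ from $X_{\KK'}$ to $\operatorname{Pic}^{m_1}(X_{\KK'})$ has degree $m_1^2$. The relatively minimal model of its target has $\chi(\OO)=1$ and only one multiple fibre, so it is rational. Thus $d=\irr(X)\le m_1^2$, and the hypothesis on $m_2$ gives $(6d)^{11}<m_1m_2$.

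An elliptic fibration over $\PP^1$ whose singular fibres are twelve nodal curves has monodromy group $\mathrm{SL}_2(\mathbb Z)$ \cite[Part II]{Moi77}. So the kernel of $\psi$ is $J[\nu]$ for some $\nu$, and $\psi$ is multiplication by $\nu$ up to isomorphism. Since it kills a class of order $m_1$, we have $m_1\mid\nu$. Hence $d\ge e=\nu^2\ge m_1^2$.
\end{proof}

\begin{thebibliography}{BHPV04}
\small
\bibitem[BHPV04]{BHPV04} W. Barth, K. Hulek, C. Peters, A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.
\bibitem[BB00]{BB00} L. Bayle, A. Beauville, Birational involutions of $\PP^2$, \emph{Asian J. Math.} 4 (2000).
\bibitem[BFJ08]{BFJ08} S. Boucksom, C. Favre, M. Jonsson, Degree growth of meromorphic surface maps, \emph{Duke Math. J.} 141 (2008).
\bibitem[Cal06]{Cal06} A. Calabri, \emph{Rivestimenti del piano. Sulla razionalit\`a dei piani doppi e tripli ciclici}, Pisa, 2006.
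\bibitem[CE00]{CE00} G. Castelnuovo, F. Enriques, Sulle condizioni di razionalit\`a dei piani doppi, \emph{Rend. Circ. Mat. Palermo} 14 (1900).
\bibitem[ChM25]{ChM25} N. Chen, O. Martin, A primer on measures of irrationality, arXiv:2509.03783.
\bibitem[Cil26]{Cil26} C. Ciliberto, $2$-elementary rational covers of the plane, arXiv:2603.01065.
\bibitem[CM25]{CM25} C. Ciliberto, R. Miranda, Non-cycle triple planes with branch curve of degree at most 10, arXiv:2512.07965.
\bibitem[CM26]{CM26} C. Ciliberto, R. Miranda, Constructions for rational multiple planes, arXiv:2603.21818.
\bibitem[CD89]{CD89} F. Cossec, I. Dolgachev, \emph{Enriques surfaces I}, Birkh\"auser, 1989.
\bibitem[Dol81]{Dol81} I. Dolgachev, Algebraic surfaces with $q=p_g=0$, in \emph{Algebraic surfaces} (C.I.M.E., Cortona 1977), Liguori, 1981.
\bibitem[FPV16]{FPV16} D. Faenzi, F. Polizzi, J. Vall\`es, Triple planes with $p_g=q=0$, arXiv:1605.02102.
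\bibitem[Ful98]{Ful98} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.
\bibitem[Kol85]{Kol85} J. Koll\'ar, Toward moduli of singular varieties, \emph{Compositio Math.} 56 (1985).
\bibitem[KM98]{KM98} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.
\bibitem[Kul99]{Kul99} Vik. S. Kulikov, On Chisini's conjecture, \emph{Izv. Math.} 63 (1999).
\bibitem[LZ26]{LZ26} Y. Lee, D.-Q. Zhang, Degree of irrationality of properly elliptic surfaces, arXiv:2608.27895.
\bibitem[Miy84]{Miy84} Y. Miyaoka, The maximal number of quotient singularities on surfaces with given numerical invariants, \emph{Math. Ann.} 268 (1984).
\bibitem[Moi77]{Moi77} B. Moishezon, \emph{Complex surfaces and connected sums of complex projective planes}, Lecture Notes in Math. 603, Springer, 1977.
\end{thebibliography}

\end{document}
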